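\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rind}{\operatorname{r-ind}}

\title{The $(P_1)$ property and $\ell$-optimal bent functions:\\ a short proof by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bent functions with the smallest possible linearity index were found in Carlet's class $\cD_0$ by Kudin, Pasalic, Polujan and Zhang~\cite{KPPZ}. Their main theorem concerns $f(x,y)=x\cdot\pi(y)+\delta_0(x)$, where $\pi$ is a permutation of $\F_2^m$, $m\ge4$, with the $(P_1)$ property. It states that the relaxed linearity index of $f$ is at most two, and that it equals one exactly when no component of $\pi$ has a nonzero linear structure. In this article, we deduce the theorem from a single first-order derivative of $f$, in which the variables $x$ and $y$ are separated. The proof needs no auxiliary lemma, no expansion of the general second-order derivative of $f$, and no algebraic degrees. It also determines both linearity indices of $f$ when $(P_1)$ is dropped. Finally, the same device gives short proofs of the two other constructions in~\cite{KPPZ}, those of permutations with the $(P_2)$ property and of bent functions obtained by swapping variables.
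\end{abstract}

\section{Introduction}

The bent functions of Rothaus~\cite{Rot} are the Boolean functions in an even number of variables that lie farthest from the affine functions. Their standard source is the Maiorana-McFarland class $\cM$~\cite{MM73}, whose members are the functions $x\cdot\pi(y)+h(y)$ on $\F_2^m\times\F_2^m$ with $\pi$ a permutation. Any new construction is therefore compared with the closure $\cM^\#$ of this class under extended affine equivalence; the recent survey~\cite{Survey} is devoted to such comparisons.

The usual test is due to Dillon~\cite{Dillon}: a bent function in $2m$ variables lies in $\cM^\#$ precisely when its second-order derivatives vanish along some $m$-dimensional subspace. The largest dimension of a subspace with this vanishing property is the linearity index. Polujan and Pott~\cite{PP} introduced a relaxed index, for which the derivatives need only be constant. Monomial bent functions of index one appear in the work of Canteaut and Charpin~\cite{CC}. Kudin, Pasalic, Polujan and Zhang~\cite{KPPZ} named the bent functions of index one $\ell$-optimal and constructed them in Carlet's class $\cD_0$~\cite{Carlet}. Their main result on this subject,~\cite[Theorem 6.5]{KPPZ}, determines the relaxed index of $f(x,y)=x\cdot\pi(y)+\delta_0(x)$ for every permutation $\pi$ with the $(P_1)$ property of~\cite{PPKZ}. It is also recorded in~\cite[Section 4.4]{Survey}, and we know of no proof other than the original one.

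The main aim of this article is to give a simpler proof of that theorem. The original argument is elementary, but it has several stages. It expands a general second-order derivative of $f$ and uses a lemma on indicator functions to find the algebraic degree of one term. It then argues by degree three times: for the image of a projection, for its kernel, and in the normalization of a two-dimensional subspace, which takes two changes of basis. We first differentiate $f$ in an auxiliary direction $(c,0_m)$, which need not belong to the subspace under study. The result is a function of $x$ plus a function of $y$, and all these stages reduce to the remark that a function of $y$ does not depend on $x$. The use of separated variables to confine a subspace to a product is familiar from the treatment of direct sums in~\cite{PP}. Our observation is that it applies to the derivatives $D_{(c,0_m)}f$, even though $f$ itself mixes $x$ and $y$.

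Additionally, an auxiliary derivative shortens the proofs of the two other constructions of that paper,~\cite[Theorem 4.2]{KPPZ} and~\cite[Theorem 5.1]{KPPZ}. We include these proofs as well. No result of~\cite{KPPZ} is used in any of our arguments.

The article has the following structure. Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:main}, we prove the main theorem and then remove the $(P_1)$ assumption. Permutations with the $(P_2)$ property are treated in Section~\ref{sec:P2}, and the swapping of variables in Section~\ref{sec:swap}. Section~\ref{sec:concl} contains concluding remarks.

\section{Preliminaries}\label{sec:pre}

We write $0_n$ for the zero vector of $\F_2^n$, $x\cdot y$ for the standard scalar product, and $\langle\,\cdot\,\rangle$ for the linear span. The set of functions $\F_2^n\to\F_2$ is $\B_n$, and $\delta_0$ is the indicator of the zero vector. A function $f\in\B_{2m}$ is \emph{bent} if $W_f(w)=\sum_z(-1)^{f(z)+w\cdot z}$ equals $\pm2^m$ for every $w$. The class $\cD_0$ consists of the functions $x\cdot\pi(y)+\delta_0(x)$ with $\pi$ a permutation of $\F_2^m$; they are bent~\cite{Carlet}.

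The \emph{components} of $F\colon\F_2^n\to\F_2^k$ are the functions $u\cdot F$ with $u\ne0_k$. The \emph{derivative} of $F$ in the direction $a$ is $D_aF(z)=F(z+a)+F(z)$, and $a$ is a \emph{linear structure} of $F$ if $D_aF$ is constant. Directly from the definition, derivatives commute, and $D_aD_bF=0$ whenever $a,b$ are linearly dependent.

\begin{defi}[cf.~\cite{PP,KPPZ}]
A subspace $V$ of $\F_2^n$ is an \emph{$\cM$-subspace} of $F$ if $D_aD_bF=0$ for all $a,b\in V$. It is a \emph{relaxed $\cM$-subspace} if each of these derivatives is constant. The largest dimensions of such subspaces are the \emph{linearity index} $\ind(F)$ and the \emph{relaxed linearity index} $\rind(F)$, respectively. A bent function $f$ is \emph{$\ell$-optimal} if $\ind(f)=1$.
\end{defi}

Thus $1\le\ind(F)\le\rind(F)$. Since $D_{a+a'}F(z)=D_aF(z+a')+D_{a'}F(z)$, either condition need only be checked for $a,b$ in a basis of $V$.

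\begin{defi}[\cite{PPKZ}]
A permutation $\pi$ of $\F_2^m$ has the \emph{$(P_1)$ property} if $D_aD_b\pi$ vanishes identically only when $a,b$ are linearly dependent, that is, if $\ind(\pi)=1$.
\end{defi}

Dillon's criterion will be needed for statements about $\cM^\#$, but not for the main theorem.

\begin{lemma}[{\cite[p.~102]{Dillon}}]\label{lem:Dillon}
A bent function in $\B_{2m}$ lies in $\cM^\#$ if and only if it has an $\cM$-subspace of dimension $m$.
\end{lemma}

\section{$\ell$-Optimal bent functions in the $\cD_0$ class}\label{sec:main}

\subsection{The relaxed linearity index under the $(P_1)$ property}

The following statement is~\cite[Theorem 6.5]{KPPZ}.

\begin{theo}\label{th:main}
Let $m\ge4$, let $\pi$ be a permutation of $\F_2^m$ with the $(P_1)$ property, and let
\[
f(x,y)=x\cdot\pi(y)+\delta_0(x),\qquad x,y\in\F_2^m.
\]
Then $\rind(f)\le2$. Moreover, $\rind(f)=1$ if and only if no component of $\pi$ has a nonzero linear structure, and in that case $\ind(f)=1$.
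\end{theo}

\begin{proof}
For every $c\in\F_2^m$,
\begin{equation}\label{eq:first}
D_{(c,0_m)}f(x,y)=c\cdot\pi(y)+D_c\delta_0(x).
\end{equation}
Let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ lie in a relaxed $\cM$-subspace $V$ of $f$. As $D_aD_bf$ is constant, $D_aD_bD_{(c,0_m)}f=0$, that is,
\begin{equation}\label{eq:sep}
c\cdot D_{a_2}D_{b_2}\pi(y)=D_{a_1}D_{b_1}D_c\delta_0(x)\qquad\text{for all }c,x,y\in\F_2^m.
\end{equation}
Suppose that $a_1,b_1$ are independent, and take $c$ outside their span. The right side is then $\sum_{w\in\langle a_1,b_1,c\rangle}\delta_0(x+w)$, which equals $1$ at exactly $8$ of the $2^m\ge16$ points $x$. But the left side does not depend on $x$. Hence $a_1,b_1$ are dependent. The right side of Eq.~\eqref{eq:sep} therefore vanishes for every $c$, so $D_{a_2}D_{b_2}\pi=0$, and $a_2,b_2$ are dependent by $(P_1)$.

Both projections of $V$ thus have dimension at most one, so $V\subseteq\langle u\rangle\times\langle v\rangle$ for some nonzero $u,v$. Consequently $\rind(f)\le2$, with equality if and only if some such plane is a relaxed $\cM$-subspace. By Eq.~\eqref{eq:first}, $D_{(0_m,v)}D_{(u,0_m)}f(x,y)=D_v(u\cdot\pi)(y)$, which is constant exactly when $v$ is a linear structure of $u\cdot\pi$. The last claim follows from $1\le\ind(f)\le\rind(f)$.
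\end{proof}

\begin{rem}
The proof in~\cite{KPPZ} also arrives at the planes $\langle u\rangle\times\langle v\rangle$ and ends with the same derivative. The simplification lies in reaching these planes through Eq.~\eqref{eq:sep}, which gives the bound and the case of equality together.
\end{rem}

\subsection{Linearity indices of arbitrary $\cD_0$ functions}

The $(P_1)$ property was invoked only after $D_{a_2}D_{b_2}\pi=0$ had been established. Without it, the same argument gives the following result.

\begin{cor}\label{cor:general}
Let $m\ge4$, let $\pi\colon\F_2^m\to\F_2^m$ be any mapping, and put $k=\ind(\pi)$. Then $f(x,y)=x\cdot\pi(y)+\delta_0(x)$ satisfies
\[
k\le\ind(f)\le\rind(f)\le k+1.
\]
Moreover, $\rind(f)=k+1$ (respectively, $\ind(f)=k+1$) if and only if there are a vector $u\neq0_m$ and a $k$-dimensional $\cM$-subspace $S$ of $\pi$ such that $D_v(u\cdot\pi)$ is constant (respectively, zero) for every $v\in S$.
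\end{cor}

\begin{proof}
If $S$ is an $\cM$-subspace of $\pi$, then $\{0_m\}\times S$ is an $\cM$-subspace of $f$, which gives the lower bound. By the first paragraph of the proof of Theorem~\ref{th:main}, every relaxed $\cM$-subspace of $f$ is contained in a product $\langle u\rangle\times S$, where $u\ne0_m$ and $S$ is an $\cM$-subspace of $\pi$. This gives the upper bound, and only a full product with $\dim(S)=k$ can attain it. Such a product has a basis consisting of $(u,0_m)$ and a basis of $\{0_m\}\times S$. The only derivatives left to test are $D_{(0_m,v)}D_{(u,0_m)}f=D_v(u\cdot\pi)$ for $v\in S$.
\end{proof}

\begin{rem}
\emph{1.} For $m\ge4$, a function in $\cD_0$ is therefore $\ell$-optimal if and only if $\pi$ has $(P_1)$ and $D_v(u\cdot\pi)$ is not the zero function for any nonzero $u,v$; compare~\cite[Corollary 6.6 and Remark 6.7]{KPPZ}.

\emph{2.} If $f\in\cD_0\cap\cM^\#$ and $m\ge4$, then $k\ge m-1$ by Lemma~\ref{lem:Dillon}. So $\pi$ is affine on a hyperplane and on its complement, and its algebraic degree is at most two. This recovers a theorem of Kudin and Pasalic~\cite{KP}.
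\end{rem}

\begin{ex}
Let $m\ge5$ be odd and let $\pi(y)=y^3$ on $\F_{2^m}$. For $v\ne0$, the mapping $D_v\pi(y)=vy^2+v^2y+v^3$ is affine and two-to-one, so $\pi$ has $(P_1)$. The image of $D_v\pi$ is an affine hyperplane, and it avoids $0$ because $\pi$ is a permutation. Hence $D_v(u\cdot\pi)$ is the constant $1$ for one nonzero $u$ and the constant $0$ for none. By Corollary~\ref{cor:general}, $\rind(f)=2$ and $\ind(f)=1$. Thus the two indices can differ. In particular, the failure of $\ell$-optimality stated for this permutation in~\cite[Remark 6.12]{KPPZ} should be read as $\rind(f)>1$, which is all that the conclusion on decompositions drawn there requires.
\end{ex}

\section{Extending permutations with the $(P_2)$ property}\label{sec:P2}

Let $m\ge2$. Following~\cite{PPKZ,KPPZ}, a mapping $F\colon\F_2^m\to\F_2^m$ has the \emph{$(P_2)$ property} if there are no nonzero subspaces $S,V$ of $\F_2^m$ with $\dim(S)+\dim(V)=m$ such that
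\begin{equation}\label{eq:P2}
D_aD_bF=0\quad\text{and}\quad v\cdot D_aF=0\qquad\text{for all }a,b\in S,\ v\in V.
\end{equation}
These conditions pass to subspaces, so one may equally write $\dim(S)+\dim(V)\ge m$. An affine mapping never has $(P_2)$: take $S=\langle a\rangle$ with $a\neq0_m$, and let $V$ consist of the vectors orthogonal to the constant $D_aF$.

The next statement is~\cite[Theorem 4.2]{KPPZ}, where the assumption $m\ge2$ is implicit. One auxiliary derivative replaces both the general derivative formulas and the degree lemma used there.

\begin{theo}\label{th:P2}
Let $m\ge2$, and let $\sigma_1,\sigma_2$ be permutations of $\F_2^m$ whose sum $\sigma=\sigma_1+\sigma_2$ has $(P_2)$. Then $\pi(y,t)=(\sigma_1(y)+t\sigma(y),\,t)$ is a permutation of $\F_2^m\times\F_2$ with $(P_2)$.
\end{theo}

\begin{proof}
The mapping $\pi$ permutes each of the hyperplanes $t=0$ and $t=1$. For $e=(0_m,1)$, we have
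\[
D_e\pi(y,t)=(\sigma(y),1).
\]
Suppose that nonzero subspaces $S,V$ with $\dim(S)+\dim(V)=m+1$ satisfy Eq.~\eqref{eq:P2} for $\pi$, and let $S',V'$ be their projections onto the first $m$ coordinates. Applying $D_e$ to Eq.~\eqref{eq:P2} shows that $S',V'$ satisfy the same equations for $\sigma$. Since $e\cdot D_e\pi=1$, the vector $e$ lies in at most one of $S,V$, so $\dim(S')+\dim(V')\ge m$.

As $\sigma$ has $(P_2)$, one of $S',V'$ must be zero, and the other is then $\F_2^m$. If $S'=\F_2^m$, then $\sigma$ is affine. Otherwise $S=\langle e\rangle$ and $V'=\F_2^m$, and the equations $v\cdot(\sigma(y),1)=0$, $v\in V$, show that $\sigma$ is constant. Both cases contradict $(P_2)$.
\end{proof}

\section{Concatenation and the swapping of variables}\label{sec:swap}

For $g,h\in\B_{2m}$, the concatenation $f=g||g||h||(h+1)$ is the function
\[
f(z,s,t)=(1+s)g(z)+s\,h(z)+st,\qquad z\in\F_2^{2m},\ s,t\in\F_2.
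\]
The following statement was obtained in~\cite[Section IV-A]{ISIT} from a classification of the $\cM$-subspaces of all concatenations of four functions. We prove it directly.

\begin{theo}\label{th:swap}
If $g,h\in\B_{2m}$ are bent and have no common $\cM$-subspace of dimension $m$, then $f=g||g||h||(h+1)$ is bent and lies outside $\cM^\#$.
\end{theo}

\begin{proof}
Summing over $t$ first gives $W_f(w,\alpha,0)=2W_g(w)$ and $W_f(w,\alpha,1)=2(-1)^\alpha W_h(w)$, so $f$ is bent. Suppose that $V$ is an $\cM$-subspace of $f$ of dimension $m+1$. Let $V_0$ be its intersection with the hyperplane $s=0$, and let $U$ be the projection of $V_0$ onto the $z$-coordinates. For $e=(0_{2m},0,1)$, we have
\[
D_ef(z,s,t)=s.
\]
If $e\in V$, this forces $V_0=V$. If $e\notin V$, the projection is injective on $V_0$. In both cases $\dim(U)\ge m$. The restrictions of $f$ to $s=0$ and $s=1$ are $g(z)$ and $h(z)+t$, so $U$ is an $\cM$-subspace of both $g$ and $h$, a contradiction. Lemma~\ref{lem:Dillon} completes the proof.
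\end{proof}

\begin{cor}[{\cite[Theorem 5.1 and Corollary 5.2]{KPPZ}}]
Let $g\in\B_{2m}$ be a bent function whose only $m$-dimensional $\cM$-subspace is $U=\F_2^m\times\{0_m\}$. Let $L$ be a linear permutation of $\F_2^{2m}$ with $L(U)\ne U$, for instance a permutation of the coordinates that does not preserve the set of the first $m$. If $h=g\circ L$, then $g||g||h||(h+1)$ is bent and lies outside $\cM^\#$.
\end{cor}

\begin{proof}
The only $m$-dimensional $\cM$-subspace of $h$ is $L^{-1}(U)\ne U$, so Theorem~\ref{th:swap} applies.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have reproved the theorem of~\cite{KPPZ} on $\ell$-optimal bent functions in $\cD_0$, together with the two other constructions of that paper. Each proof starts from one first-order derivative in a direction suggested by the construction, and none expands a general second-order derivative. For the class $\cD_0$ with $m\geq4$, this also shows that both linearity indices of $f$ equal $\ind(\pi)$ or $\ind(\pi)+1$, and it decides between the two values.

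Our arguments produce no new permutations. In particular, they do not address~\cite[Open Problem 6.9]{KPPZ}, which asks for general constructions of $(P_1)$ permutations none of whose components has a nonzero linear structure.

\end{document}
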